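\documentclass[12pt]{amsart}

\usepackage{amsfonts, amssymb, amsmath, amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title[Local rules and cohomology]{Local rules and the cohomology of the maximal equicontinuous factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the kernel of the map induced in top degree cohomology by the maximal equicontinuous factor map of an almost canonical projection pattern. This kernel is a system of equations for the slope of the pattern. In every dimension and codimension, the pattern has weak local rules in the sense of Levitov if its slope is an isolated solution, and it has robust local rules if and only if its slope is a non-degenerate solution. In particular, weak local rules exist whenever the subperiods determine the slope. For rational patterns with finitely generated cohomology, isolation is also necessary. An example shows, however, that weak local rules can exist for arithmetic reasons which the kernel does not see.
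\end{abstract}

\maketitle

\section{Introduction}

A projection pattern is obtained from a lattice $\Gamma\subset\R^N$ by selecting the points close to an $n$-plane $E$, the {\em slope}, and projecting them to $E$. Its hull $\Omega$ has the torus $\T=\R^N/\Gamma$ as maximal equicontinuous factor. Barge, Kellendonk and Schmieding \cite{BKS} studied the homomorphism $\pi^*$ induced in cohomology by the factor map $\pi:\Omega\to\T$. It is injective in degree one, and for generic patterns it is injective up to degree $n$. For the Penrose, Ammann-Beenker and icosahedral tilings, on the other hand, it has a kernel in degree two.

These tilings are also the standard test cases for a basic question about quasicrystals: when is long range order forced by short range constraints? A pattern which looks like a member of $\Omega$ in every ball of radius $R$ can be lifted to $\Gamma$. Following Levitov \cite{Lev}, one says that $\Omega$ has {\em weak local rules} if, for some $R$, all such lifts stay at bounded distance from a translate of $E$. Rules are known to exist for many quadratic slopes (\cite{Lev}, \cite{Katz}, \cite{LPS}) and for rotational symmetry of order not divisible by four (\cite{Soc}), and they fail to exist for the Ammann-Beenker tiling (\cite{Bur}); see the survey \cite{Le}. For canonical tilings with $N=4$ and $n=2$, B\'edaride and Fernique showed that they exist exactly when the slope is determined by its {\em subperiods} (\cite{BF1}, \cite{BF2}). In arbitrary dimension, the same authors characterized the slopes determined by finite patches under the assumption that the lifts are already known to be planar (\cite{BF3}). Kalugin and Katz \cite{KK} gave a homological condition which fixes the average slope of a lift, in a way that tolerates defects. To our knowledge, no general criterion has been available for a lift to stay at bounded distance from a plane.

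In this article we obtain such a criterion from the kernel of $\pi^*$, for almost canonical patterns of any dimension and codimension. An element of $H^n(\T;\R)$ is a constant $n$-form on $\R^N$. The $n$-planes on which all elements of the kernel vanish therefore make up a real algebraic variety $\cZ$, and this variety contains $E$. Our main result is that
\[ E \mbox{ is an isolated point of } \cZ\quad\Longrightarrow\quad \Omega \mbox{ has weak local rules} \]
(Theorem \ref{main}). It follows that the subperiod condition is sufficient in all dimensions. The essential step is Theorem \ref{planar}: if $\cZ$ contains no line of the Grassmannian through $E$, then local rules keep every lift at bounded distance from some plane. For $n=2$ this condition is necessary as well (Theorem \ref{line}).

There are two converses to the main result. First, $\Omega$ has {\em robust} local rules, meaning that a change of slope costs a proportional density of defects, if and only if the kernel determines $E$ to first order (Theorem \ref{robust}). Second, for canonical or, more generally, rational patterns with finitely generated cohomology, weak local rules exist if and only if $E$ is isolated in $\cZ$ (Corollary \ref{fg}). We will see by example that the second equivalence is not true for all almost canonical patterns. We do not know whether it holds for all canonical ones.

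The proofs run as follows. A locally correct pattern is replaced by the graph of a function $h$ on $E$ which avoids a certain polyhedron in $\T$, as in \cite{Katz}, \cite{Le} and \cite{Kal}. Elements of the kernel are dual to cycles in this polyhedron, and Stokes' theorem identifies the tangent space of $\cZ$. Avoiding the polyhedron also makes certain components of $h$ nearly constant along certain curved leaves. If there is no line in $\cZ$ through $E$, this bounds the finite differences of $h$ of order $N-n$, up to an error that can be absorbed, and $h$ is close to an affine map. Stability of functional equations goes back to Hyers and Whitney (\cite{Hy}, \cite{Wh}). It was applied to local rules, in the case $N=4$, $n=2$, in \cite{Lev} and \cite{BF1}.

The next section sets up projection patterns and local rules. In Section \ref{kernel} we study the kernel of $\pi^*$. Sections \ref{existence} and \ref{absence} treat the existence and the absence of weak local rules, and Section \ref{examples} contains examples.

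\section{Preliminaries}

\subsection{Almost canonical projection patterns}\label{patterns}
Let $V=E\oplus F$ with $E=\R^n$, $F=\R^k$ and $N=n+k$. We write $z=z^\|+z^\perp$, use the maximum norm, and denote by $B(x,R)$ a closed ball in $E$. Let $\Gamma\subset V$ be a lattice on which both projections are injective, with $\Gamma^\perp$ dense in $F$. The window is a compact polyhedron $K\subset F$ which is the closure of its interior. It may be divided into finitely many polyhedral pieces carrying different marks.

We are also given finitely many affine hyperplanes $W_i\subset F$, $i\in I$, in distinct $\Gamma^\perp$-orbits. Their translates under $\Gamma^\perp$ are the {\em cut-planes}, and a point of $F$ is {\em singular} if it lies on a cut-plane. We assume that
\begin{itemize}
\item[(A1)] each face of each piece of $K$ lies in a cut-plane, and the stabilizer $\Gamma_i\subset\Gamma$ of $W_i$ projects onto a set spanning the direction of $W_i$;
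\item[(A2)] on any bounded set, and up to singular points, a half-space bounded by a cut-plane is a finite Boolean combination of $\Gamma^\perp$-translates of pieces of $K$.
\end{itemize}
For a function $h:E\to F$ let
\[ X_h=\{\gamma\in\Gamma: h(\gamma^\|)-\gamma^\perp\in K\}, \]
each point carrying the mark of the corresponding piece. If $h$ is a non-singular constant $y$, then $X_y^\|$ is a repetitive Delone set, which we call an {\em almost canonical projection pattern}. Its hull $\Omega$ has maximal equicontinuous factor $\T=V/\Gamma$, with $\pi(X_y^\|-x)=x+y$ (\cite{BK}).

Condition (A2) is what identifies the hull with the cut-up torus used in \cite{FHK} and \cite{BKS}. We list it explicitly in view of \cite{KW}. It holds for the {\em canonical} window $K=([0,1]^N)^\perp$, $\Gamma=\Z^N$. Indeed, there each $W_i$ is spanned by the projections of $k-1$ basis vectors, the slab $K+W_i$ is a locally finite union of translates of $K$, and a half-space is a locally finite union of such slabs.

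Conversely, any hyperplanes $W_i$ with spanning normals, and with stabilizers as in (A1), come from a window. Take for $K$ a convex polytope bounded by cut-planes, so large that the $\Gamma_i$-translates of its interior cover $W_i$ for each $i$, and divide it along the $W_i$. Then (A2) follows by compactness.

\subsection{Walls and the forbidden set}
A {\em wall} of type $i$ is a hyperplane $H=E+W_i+\gamma$ of $V$. Let $\ell_i\in V^*$ be a functional of norm one whose kernel is parallel to these walls. The $\ell_i$ vanish on $E$, and they span $F^*$ because $K$ is bounded. Put
\[ V_i=\operatorname{span}_\R\Gamma_i,\qquad P_i=V_i\cap E,\qquad U_i=\{u\in V^*:u(V_i)=0\}. \]
By (A1), $V_i+E=\ker\ell_i$, so that $\dim P_i=\operatorname{rk}\Gamma_i-(k-1)$. Also, $U_i$ is the smallest rational subspace containing $\ell_i$. Since $\ell_i(\Gamma)$ is dense, $P_i\neq E$. We call $i$, and the walls of type $i$, {\em periodic} if $P_i\ne0$.

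Choose a point $z_i\in E+W_i$. The {\em core} of the wall $H=E+W_i+\gamma$ is the affine subspace $z_i+\gamma+V_i$. The cores form a locally finite family. We write $z_H$ for any point of the core and put $a_H(z)=\ell_i(z-z_H)$. A wall is {\em $r$-near} $z$ if its core has distance at most $r$ from $z$. The {\em forbidden set} is
\[ \Sigma_r=\{z\in V: z \mbox{ lies on a wall which is $r$-near } z\}. \]
It is $\Gamma$-periodic and defines a compact polyhedron in $\T$, which we denote by the same symbol. For $z\notin\Sigma_r$, the {\em $r$-cell} of $z$ is the set of $y\in F$ which lie strictly on the same side as $z$ of every wall $r$-near $z$.

The action of $E$ on $\T$ is minimal. Hence, given $\eps>0$, there is $r$ such that every $z$ has $r$-near walls of every type on both sides and at distance less than $\eps$. Thus the diameters of the $r$-cells tend to $0$ uniformly as $r\to\infty$.

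\begin{lemma}\label{cells}
{\rm (a)} For each $R$ there is $r$ such that, for $z\notin\Sigma_r$, all $X_y$ with $y$ in the $r$-cell of $z$ agree over $B(z^\|,R)$.

{\rm (b)} For each $r$ there is $R$ such that, if $y,y'$ are non-singular and $X_y$, $X_{y'}$ agree over $B(x,R)$, then $y'$ lies in the $r$-cell of $z=x+y$.
\end{lemma}
\begin{proof}
Translating by $\Gamma$, we may keep $z$ in a fixed bounded set. In (a), once the cells have diameter at most $1$, only finitely many $\gamma$ are concerned. The faces of the corresponding translates of pieces of $K$ lie in finitely many walls, and these are $r$-near $z$ for large $r$. In (b), the two sets share a point if $R$ is large, so $|y-y'|$ is at most the diameter of $K$. Now apply (A2) to the finitely many walls which can be $r$-near $z$.
\end{proof}

\subsection{Local rules}
Let $X$ be a marked subset of $\Gamma$. A point $x\in E$ is an {\em $R$-defect} of $X$ if $X$ does not agree over $B(x,R)$ with any $X_y$, $y$ non-singular. If there are no $R$-defects, $X$ is {\em $R$-admissible}. For large $R$ the $R$-admissible sets are, up to translation, the lifts of the Delone sets whose patches of radius $R$ all occur in $\Omega$. Let $E_A$ be the graph of $A\in\Hom(E,F)$. We say that
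\begin{itemize}
\item local rules {\em force planarity} if there are $R$ and $C$ such that every $R$-admissible set lies within distance $C$ of a translate of some $E_A$;
\item $\Omega$ has {\em weak local rules} if the same holds with $A=0$;
\item $\Omega$ has {\em robust local rules} if there are $R$ and $C$ such that $\|A\|\le C\,d_R(X_g)$ whenever $g:E\to F$ is $1$-Lipschitz and $g-A$ is bounded. Here $d_R$ is the lower density in $E$ of the set of $R$-defects.
\end{itemize}
The last notion is modelled on \cite{KK}.

Fix a smooth partition of unity $\{\beta(\cdot-p)\}_{p\in\Z^n}$ on $E$ with $\beta$ supported in $(-1,1)^n$. To {\em interpolate} points $y_p\in F$, $p\in\Z^n$, will mean to form the function $\sum_p\beta(x-p)y_p$.

\begin{lemma}\label{graphs}
{\rm (a)} For each $R$ there is $r$ such that, if $h$ is continuous and its graph over $B(x,R)$ misses $\Sigma_r$, then $x$ is not an $R$-defect of $X_h$.

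{\rm (b)} There is $C$, and for all $r,\eps>0$ there are $R,\delta>0$, with the following property. Let $X$ be $R$-admissible, or let $X=X_g$ with $g$ $1$-Lipschitz. Then there is a smooth $C$-Lipschitz function $h$ such that
\[ \|Dh(x)\|\le\eps\quad\mbox{and}\quad\dist(x+h(x),\Sigma_r)\ge\delta \]
whenever $x$ is not an $R$-defect. The set $X$ lies within distance $C$ of the graph of $h$, and in the second case $|h-g|\le C$.
\end{lemma}
\begin{proof}
(a) Take $\rho$ as in Lemma \ref{cells}(a), with $\rho$-cells of diameter at most $1$, and let $r=\rho+R+1$. Then $h(B(x,R))$ lies in the $\rho$-cell of $x+h(x)$, since a first exit from this cell would be a point of $\Sigma_r$. So $X_h$ agrees over $B(x,R)$ with $X_y$ for any $y$ in the cell.

(b) Choose $R_0$ such that every $X_y$ has a point over every ball of radius $R_0$. Let $R=R'+R_0+1$ with $R'$ large. The sets $X_y$ containing $0$ have finitely many restrictions to $B(0,R')$, and we fix a non-singular $y$ for each restriction. If $p\in\Z^n$ is within distance $1$ of a point that is not an $R$-defect, pick $\gamma\in X$ over $B(p,R_0)$ and put $y_p=\gamma^\perp+y$, where $y$ is the point fixed for $X-\gamma$. Then $X$ and $X_{y_p}$ agree over $B(p,R'-R_0)$. Since only finitely many $y$ are used, there is $\delta\in(0,1)$ such that $p+y_p$ has distance at least $\delta$ from all walls $(r+3)$-near it. For the remaining $p$ put $y_p=g(p)$. Let $h$ interpolate the $y_p$. The bounds involving $C$ follow from the boundedness of $K$.

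Suppose that $x$ is not an $R$-defect. By Lemma \ref{cells}(b), if $R'$ is large then the $y_p$ with $|p-x|<1$ are as close to each other as we wish, and they lie on the same side of every wall $(r+1)$-near $x+h(x)$. Both assertions follow, the second by convexity.
\end{proof}

\section{The kernel of the factor map in cohomology}\label{kernel}

We use \v Cech cohomology with real coefficients, and identify $H^*(\T)$ with the algebra $\Lambda V^*$ of constant forms.

\subsection{The hull and the forbidden set}
For $z$ with $z^\perp$ non-singular let $s_H$ be the sign of $a_H(z)$. By Lemma \ref{cells}, $\Omega$ is the closure of the set of these pairs $(z,s)$ in $V\times\{\pm1\}^{\rm walls}$, taken modulo $\Gamma$, and $\pi(z,s)=z$. The following is a version of Kalugin's description of the cohomology of the hull (\cite{Kal}, see also \cite{GHK}).

\begin{lemma}\label{exact}
A class $\omega\in H^*(\T)$ satisfies $\pi^*\omega=0$ if and only if it is exact on $\T\setminus\Sigma_r$ for some $r$.
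\end{lemma}
\begin{proof}
Let $\Omega_r$ be the compact quotient of $\Omega$ which records $z$ and the numbers $s_H\max\{0,r-\dist(z,\mbox{core of }H)\}$, modulo $\Gamma$. Then $\Omega=\varprojlim\Omega_r$, and $\Omega_r\to\T$ is a homeomorphism over $\T\setminus\Sigma_r$. If $\pi^*\omega=0$, then by continuity of \v Cech cohomology $\omega$ vanishes on some $\Omega_r$, and hence on $\T\setminus\Sigma_r$.

Conversely, for $T=(z,s)$ let $C(T)$ be the set of $w\in F$ with $|w|<1$ and $s_Ha_H(z+w)>0$ for all $H$ that are $(r+1)$-near $z$. This set is convex and non-empty, and each of its points belongs to $C(T')$ for all $T'$ close to $T$. A partition of unity gives a continuous choice $w(T)\in C(T)$. So $\pi$ is homotopic to the map $\pi+w$, which misses $\Sigma_r$.
\end{proof}

\subsection{Equations for the slope}
Let $\cN$ be the kernel of $\pi^*$ in degree $n$. For an $n$-form $\omega$ and $A\in\Hom(E,F)$ put $\omega(A)=\omega(e_1+Ae_1,\dots,e_n+Ae_n)$, where $e_1,\dots,e_n$ is the standard basis of $E$. This is a polynomial in $A$, and we write $\omega'$ for its linear part. Define
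\begin{align*}
\cZ&=\{A:\ \omega(A)=0\mbox{ for all }\omega\in\cN\},\\
\cV&=\{A:\ E_A+V_i\ne V\mbox{ for all }i\},\\
\cL&=\{A:\ \ell_i(AP_i)=0\mbox{ for all }i\}.
\end{align*}
For a canonical window, the elements of $\Gamma_i$, taken modulo the basis vectors spanning $W_i$, are the subperiods of \cite{BF1}. Near $0$, $\cV$ then consists of the slopes that have all the subperiods of $E$.

\begin{theorem}\label{tangent}
We have $0\in\cZ\subset\cV$ and
\[ \cL=\{A:\ \omega'(A)=0\mbox{ for all }\omega\in\cN\}. \]
\end{theorem}
\begin{proof}
Let $i$ be periodic and let $\ell_i,\xi_1,\dots,\xi_m$ be a basis of $U_i$. Then $m=n-\dim P_i<n$, and the $\xi_j$ restrict to a basis of the annihilator of $P_i$ in $E^*$. The form $\omega_i=\ell_i\wedge\xi_1\wedge\dots\wedge\xi_m$ is the pull-back of a volume form on the torus $V/(V_i+\Gamma)$. A core is the full preimage of a point of this torus, so $\omega_i$ is exact on $\T\setminus\Sigma_r$. By Lemma \ref{exact}, all $n$-forms $\omega_i\wedge\eta$ belong to $\cN$. They vanish at $A$ if and only if $E_A+V_i\neq V$, and their linear parts vanish at $A$ if and only if $\ell_iA$ vanishes on $P_i$. Non-periodic $i$ impose no condition on $\cV$ or $\cL$. So $\cZ\subset\cV$, and $\cL$ contains the right hand side above.

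Now let $\omega\in\cN$ be exact on $\T\setminus\Sigma_r$. Since $H^n(\T,\T\setminus\Sigma_r)\cong H_k(\Sigma_r)$, the Poincar\'e dual of $\omega$ is represented by a simplicial $k$-cycle $Z$ in $\Sigma_r$. We use a linear triangulation in which each simplex of $\Sigma_r$ lifts into a wall. Let $\theta_A$ be the pull-back of the volume form of $F$ under $z\mapsto z^\perp-Az^\|$. Then
\[ \int_Z\theta_A=\pm\int_\T\omega\wedge\theta_A=c\,\omega(A) \]
with a constant $c\ne0$. As $\theta_0$ vanishes on every wall, $\omega(0)=0$.

Let $A\in\cL$ and $\dot\theta=\frac{d}{dt}\theta_{tA}|_{t=0}$. It remains to show that $\int_Z\dot\theta=0$. Since $\ell_iA$ vanishes on $E\cap V_i$, there is
\begin{equation}\label{lambda}
\lambda_i\in U_i\quad\mbox{with}\quad\lambda_i|_E=\ell_iA.
\end{equation}
Write $\theta_0=\ell_i\wedge\mu_i$ with $\mu_i$ pulled back from $F$. On a wall $H$ of type $i$ the form $\ell_i$ vanishes, and so does every $k$-form pulled back from $F$. Hence, on $H$,
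\[ \dot\theta=-(\ell_iA)\wedge\mu_i=-\lambda_i\wedge\mu_i=d\eta_H,\qquad\eta_H=-\lambda_i(z-z_H)\,\mu_i. \]
The form $\eta_H$ does not depend on the choice of $z_H$ in the core, so these forms are permuted by $\Gamma$. If a $(k-1)$-simplex lies in two different walls, its projection to $F$ has dimension at most $k-2$, and both forms vanish on it. Integration of the $\eta_H$ therefore defines a simplicial cochain on $\Sigma_r\subset\T$ whose coboundary is integration of $\dot\theta$. Since $Z$ is a cycle, $\int_Z\dot\theta=0$.
\end{proof}

The lines of the Grassmannian through $E$ correspond to the sets $\R A$ with $A$ of rank one.

\begin{cor}\label{rankone}
The following are equivalent:
\begin{enumerate}
\item $\cZ$ contains no line $\R A$ with $A$ of rank one;
\item $\cL$ contains no map of rank one;
\item for every non-zero $w\in F$, the spaces $P_i$ with $\ell_i(w)\ne0$ span $E$.
\end{enumerate}
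\end{cor}
\begin{proof}
If $A$ has rank one then $\omega(tA)=\omega(0)+t\omega'(A)$. The map $x\mapsto\xi(x)w$ lies in $\cL$ if and only if $\xi$ vanishes on all $P_i$ with $\ell_i(w)\neq0$.
\end{proof}

\subsection{Robust local rules}
The next lemma uses the argument of Kalugin and Katz \cite{KK}.

\begin{lemma}\label{slope}
Let $R$ be sufficiently large. If an $R$-admissible set lies at bounded distance from $E_A$, then $A\in\cZ$. Moreover, for each $\omega\in\cN$ there is $C$ such that $|\omega(A)|\le C\,d_R(X_g)$ whenever $g$ is $1$-Lipschitz and $g-A$ is bounded.
\end{lemma}
\begin{proof}
Choose $r$ such that all of the finite dimensional space $\cN$ is exact on $\T\setminus\Sigma_r$, and take $R$, $\delta$ and $h$ from Lemma \ref{graphs}(b). In both cases $h-A$ is bounded. Write $\omega=d\eta+\omega_0$ on $\T$ with smooth forms $\eta,\omega_0$, the latter supported in the open $\delta$-neighborhood of $\Sigma_r$. Pull back by $x\mapsto x+h(x)$ and average over large balls. By Stokes' theorem the average of $\omega$ tends to $\omega(A)$ and that of $d\eta$ tends to $0$. The pull-back of $\omega_0$ is uniformly bounded and vanishes outside the set of $R$-defects.
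\end{proof}

\begin{theorem}\label{robust}
$\Omega$ has robust local rules if and only if $\cL=0$, that is, if and only if $0$ is a non-degenerate solution of the equations $\omega(A)=0$, $\omega\in\cN$.
\end{theorem}
\begin{proof}
Suppose that $\cL=0$. By Theorem \ref{tangent} there are $\eps>0$ and $C$ such that $\|A\|\le C\max|\omega(A)|$ for $\|A\|\le2\eps$, the maximum being taken over a basis of $\cN$. Lemma \ref{slope} gives the required inequality for these $A$. In general $A$ is the mean of $Dh$, with $h$ as in Lemma \ref{graphs}(b), so $\|A\|\le\eps+Cd_R(X_g)$. This gives the inequality for $\|A\|\ge2\eps$.

Now let $0\neq A\in\cL$ and fix $R$. For small $t>0$ we construct a $1$-Lipschitz function $g$ with $g-tA$ bounded and $d_R(X_g)=O(t^2)$. Take $r$ from Lemma \ref{graphs}(a) and $\lambda_i$ from (\ref{lambda}), and put $a^t_H(z)=(\ell_i-t\lambda_i)(z-z_H)$. The derivative of $a_H^t$ along $E_{tA}$ is $O(t^2)$, and there is $C_1$ with $|a^t_H(z)-a_H(z)|\le C_1t$ whenever $H$ is $(r+2)$-near $z$.

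Let $M$ be a large constant. Call $z$ {\em bad} if, among the walls $(r+R+4)$-near $z$, one has $|a^t_H(z)|\le Mt^2$ or two have $|a_H(z)|\le Mt$. For small $t$ two such walls cannot be parallel, so the bad points form a set of measure $O(t^2)$ in $\T$. By Fatou's lemma they have lower density $O(t^2)$ on some translate of $E_{tA}$. Let $z_x$ denote the point of this plane over $x$. For $p\in\Z^n$ choose $y_p$ within distance $C_1t$ of $z_p^\perp$ and, if possible, such that $a_H(y_p)a^t_H(z_p)>0$ for all $H$ that are $(r+2)$-near $z_p$. Let $g$ interpolate the $y_p$. Its Lipschitz constant is $O(t)$.

Suppose that $z_x$ is not bad and $|p-x|\le R+1$. Then the sign condition on $y_p$ can be met, because at most one of the walls concerned is within reach. Moreover, $a^t_H(z_p)$ has the sign of $a_H^t(z_x)$, independently of $p$. By convexity the graph of $g$ over $B(x,R)$ misses $\Sigma_r$, and $x$ is not an $R$-defect.
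\end{proof}

\section{Existence of weak local rules}\label{existence}

In this section $C$ stands for constants depending only on the projection data. In particular they do not depend on $h$ or on $\eps$.

\subsection{Two lemmas}
Choose a complement $Q_i$ of $P_i$ in $E$ and a linear projection $q_i:V\to Q_i$ which vanishes on $V_i$. Then $(q_i,\ell_i)$ identifies $V/V_i$ with $Q_i\times\R$.

\begin{lemma}\label{leaves}
There are $r,\eps_0>0$ such that, if $h$ is $\eps$-Lipschitz with $\eps\le\eps_0$ and its graph misses $\Sigma_r$, then for all $i$ and all points $z,z'$ of the graph
\[ |\ell_i(z-z')|\le C+C\eps\,|q_i(z-z')|. \]
\end{lemma}
\begin{proof}
For small $\eps$ the map $x\mapsto x+q_i(h(x))$ is a homeomorphism of $E$ with $2$-Lipschitz inverse, and its $Q_i$-component is $q_i(x+h(x))$. So the level sets of $q_i$ in the graph are connected. Also, the level set through $z$ contains a point $z''$ with $|(z''-z')^\||\le2|q_i(z-z')|$, and then $|\ell_i(z''-z')|\le2\eps|q_i(z-z')|$.

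The point $z$ lies strictly between two walls of type $i$ which are $C$-near $z$. A point on one of these walls with the same value of $q_i$ as $z$ is at bounded distance from the core, and so it belongs to $\Sigma_r$ if $r$ is large. Hence the level set through $z$ stays between the two walls, and $|\ell_i(z-z'')|\le C$.
\end{proof}

Let $T_uh(x)=h(x+u)$ and $\Delta_u=T_u-1$.

\begin{lemma}\label{differences}
Assume the conditions of Corollary \ref{rankone}, and let $P_i'\subset E$ be subspaces sufficiently close to the $P_i$. Then, for every $u\in E$, the operator $\Delta_u^k$ is a sum of at most $C$ operators
\[ T_s\Delta_{v_1}\cdots\Delta_{v_k},\qquad v_j\in P'_{i_j},\quad|s|,|v_j|\le C|u|, \]
for each of which $\ell_{i_1},\dots,\ell_{i_k}$ is a basis of $F^*$.
\end{lemma}
\begin{proof}
We replace the factors $\Delta_u$ one at a time. Consider a term in which $j<k$ factors have been replaced, with $\ell_{i_1},\dots,\ell_{i_j}$ independent. Some $w\ne0$ is annihilated by these functionals. So the $P_i$ for which $\ell_i$ is not in their span generate $E$. The same is true of the $P_i'$, with uniform bounds. We may thus write $u=\sum v_i$, summing over these $i$, with $v_i\in P_i'$ and $|v_i|\le C|u|$. Then $\Delta_u=\sum T_{s_i}\Delta_{v_i}$, where the $s_i$ are partial sums of the $v_i$.
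\end{proof}

\subsection{Planarity}

\begin{theorem}\label{planar}
Suppose that $\cZ$ contains no line $\R A$ with $A$ of rank one. Then there are $r,\eps,C>0$ such that every $\eps$-Lipschitz function whose graph misses $\Sigma_r$ differs from an affine map by at most $C$. In particular, local rules force planarity.
\end{theorem}
\begin{proof}
Let $h$ be as in Lemma \ref{leaves}, with $\eps$ small, and put
\[ m_j(L)=\sup\{|\Delta_u^jh(x)|:\ x\in E,\ |u|\le L\}. \]
For $j\geq1$ we have $m_j(L)\le2^{j-1}\eps L$. We will show that $m_2$ is bounded.

We first approximate $h$ on a ball. On a segment of length at most $L$, let $D$ be the maximal distance between $h$ and the affine map with the same values at the end points. Take the second difference centered at a point where $D$ is attained and reaching to the nearer end point. This gives $2D\le m_2(L)+D$, so $D\le m_2(L)$. By induction on the dimension, on a simplex of diameter at most $L$ the function $h$ is within $n\,m_2(L)$ of the affine map with the same values at the vertices. Using simplices of a fixed shape, we find for every ball of radius $L$ an affine map $x\mapsto Ax+b$ such that, on the ball,
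\begin{equation}\label{whitney}
|h(x)-Ax-b|\le n\,m_2(CL),\qquad\|A\|\le C\eps.
\end{equation}

The space $P_i'=\{v\in E:q_i(v+Av)=0\}$ is close to $P_i$. Let $v\in P_i'$, let $x$ and $x+v$ lie in the ball, and let $z,z'$ be the points of the graph over them. Then $|q_i(z'-z)|\le Cm_2(CL)$ by (\ref{whitney}), and Lemma \ref{leaves} gives
\begin{equation}\label{along}
|\ell_i(\Delta_vh(x))|\le C+C\eps\,m_2(CL).
\end{equation}
To estimate $\Delta_u^kh(x)$, take a ball about $x$ of radius $C|u|$, large enough to contain all the points which occur in Lemma \ref{differences}, and apply that lemma to the corresponding $P_i'$. Difference operators commute. So in each term $T_s\Delta_{v_1}\cdots\Delta_{v_k}h(x)$ we can bound the value of every $\ell_{i_j}$ by (\ref{along}). These functionals form a basis, and we obtain
\begin{equation}\label{top}
m_k(L)\le C+C\eps\,m_2(CL).
\end{equation}

Next, $\Delta_{2u}^j=(T_u+1)^j\Delta_u^j$, and the polynomial $(T+1)^j-2^j$ is divisible by $T-1$. As in the proof of Marchaud's inequality, this yields
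\begin{equation}\label{marchaud}
m_j(L)\le2^{-j}m_j(2L)+Cm_{j+1}(L).
\end{equation}
For $\sigma>0$ the numbers $M_j=\sup_L m_j(L)/(1+\sigma L)$ are finite. By (\ref{marchaud}), $M_j\le2^{1-j}M_j+CM_{j+1}$, so $M_j\le CM_{j+1}$ for $2\le j<k$. Note that $k\ge2$: for $k=1$ all $P_i$ equal the same proper subspace, contrary to Corollary \ref{rankone}(3). With (\ref{top}) we get
\[ M_2\le CM_k\le C+C\eps M_2, \]
where $C$ does not depend on $\sigma$. For small $\eps$ it follows that $M_2\le C$. Letting $\sigma\to0$, we see that $m_2(L)\le C$ for all $L$. A subsequence of the affine maps in (\ref{whitney}) for the balls $B(0,L)$ then converges to an affine map within distance $C$ of $h$. The last assertion follows from Lemma \ref{graphs}(b).
\end{proof}

\begin{theorem}\label{main}
If $0$ is an isolated point of $\cZ$, then $\Omega$ has weak local rules.
\end{theorem}
\begin{proof}
Theorem \ref{planar} applies. Together with Lemma \ref{graphs}(b) it shows that, given $\eps>0$, for large $R$ every $R$-admissible set lies within distance $C$ of a translate of some $E_A$ with $\|A\|\le\eps$. By Lemma \ref{slope}, $A\in\cZ$. If $\eps$ is small, then $A=0$.
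\end{proof}

\begin{cor}\label{subperiods}
If $0$ is isolated in $\cV$, then $\Omega$ has weak local rules. This applies to every canonical pattern whose subperiods are shared by only finitely many slopes. Furthermore, a pattern with robust local rules has weak local rules.
\end{cor}
\begin{proof}
We have $\cZ\subset\cV$, and a non-degenerate solution is isolated.
\end{proof}

\section{Absence of local rules}\label{absence}

\subsection{Non-periodic walls}
Let $\Sigma^{per}_r$ be defined like $\Sigma_r$, using only periodic walls. Call a continuous function $h$ {\em $\delta$-slow} if $|h(x)-h(x')|\le\delta$ for $|x-x'|\le1$. The following lemma shows that the other walls are no obstacle. It generalizes the use of sparse flips in \cite{BF2}.

\begin{lemma}\label{flips}
For each $r$ there is $r'$ such that the following holds for all small $\delta>0$. If $h$ is $\delta$-slow and its graph misses $\Sigma_{r'}^{per}$, then there is a continuous $h'$ with $|h'-h|\le\sqrt\delta$ whose graph misses $\Sigma_r$.
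\end{lemma}
\begin{proof}
For non-periodic $i$ we have $V_i\cap E=0$. So there is $D_0\ge2$ such that $|z-z'|\le D_0$ whenever $|z^\perp-z'^\perp|\le1$ and some non-periodic wall is $(r+1)$-near both $z$ and $z'$. Put $D=2|I|D_0+2$ and $r'=r+D+2$.

For non-periodic $i$ let $G_i$ be the set of $x$ for which some wall of type $i$ is $(r+1)$-near $x+h(x)$ and passes within distance $\sqrt\delta$ of it. Distinct walls of the same type whose cores are at bounded distance are a definite distance apart. Hence, for small $\delta$, two points of $G_i$ at distance at most $D$ belong to the same wall, and so they are at distance at most $D_0$.

Let $G=\bigcup G_i$ and let $O$ be a component of the open $1$-neighborhood of $G$. Two points of $G\cap O$ are joined by a chain in $G$ with steps at most $D_0$. A shortest such chain has at most $2|I|$ points: otherwise three of its first $2|I|+1$ points would lie in the same $G_i$, giving a shortcut. So $O$ has diameter at most $D$.

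Pick $x_O\in O$, and a non-singular $y_O$ within distance $\delta$ of $h(x_O)$ and on the same side of all periodic walls $r'$-near $x_O+h(x_O)$. With $\phi=1-\dist(\cdot,G)$ put $h'=(1-\phi)h+\phi\,y_O$ on each $O$, and put $h'=h$ elsewhere. Then $|h'-h|\le(D+2)\delta\le\sqrt\delta$.

Let $H$ be $r$-near $x+h'(x)$. If $H$ is non-periodic and contains this point, then $x\in G$, and so $h'(x)=y_O$ is non-singular, a contradiction. If $H$ is periodic and $x\in O$, the graph of $h$ over the segment $[x,x_O]$ misses $H$. So $h(x)$,  $y_O$ and hence $h'(x)$ lie strictly on the same side of $H$. For $x$ outside all $O$ there is nothing to check.
\end{proof}

\begin{cor}\label{injective}
If $\pi^*$ is injective in degree $n$, then local rules do not force planarity. In particular, there are no weak local rules.
\end{cor}
\begin{proof}
By Theorem \ref{tangent}, $\cL=\Hom(E,F)$, so no wall is periodic. Apply Lemmas \ref{flips} and \ref{graphs}(a) to $h(x)=|x|w$, with $w\neq0$ small.
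\end{proof}

\begin{theorem}\label{line}
Let $n=2$. Then local rules force planarity if and only if $\cZ$ contains no line $\R A$ with $A$ of rank one.
\end{theorem}
\begin{proof}
One direction is Theorem \ref{planar}. Suppose that $x\mapsto\xi(x)w$ is a non-zero element of $\cL$. Each periodic $i$ then has either $\ell_i(w)=0$ or $P_i=\ker\xi$. Let $y$ be non-singular and $h(x)=y+t|\xi(x)|w$ with $t>0$ small. A function with values in $y+\R w$ meets no wall with $\ell_i(w)=0$.

For the types with $P_i=\ker\xi$, the sets $G_i$ in the proof of Lemma \ref{flips} are invariant under $\ker\xi$, and a single wall contributes only over a bounded interval of values of $\xi$. That proof therefore applies to these types on the line $E/\ker\xi$. There are no other walls to respect, and we choose the points $y_O$ on $y+\R w$, which has only countably many singular points. Given $r'$ and $\delta$, we obtain for small $t$ a $\delta$-slow function at bounded distance from $h$ whose graph misses $\Sigma_{r'}^{per}$. Lemmas \ref{flips} and \ref{graphs}(a) now give, for each $R$, an $R$-admissible set at bounded distance from the graph of $h$. This set is not at bounded distance from any plane.
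\end{proof}

\subsection{A converse to Theorem \ref{main}}
We call the pattern {\em rational} if every periodic wall contains a point of $\Q\Gamma$. Canonical patterns are rational. We also consider the condition
\begin{itemize}
\item[(T)] if $k$ of the functionals $\ell_i$ with $i$ periodic are linearly independent, then the sum of the corresponding spaces $U_i$ is direct.
\end{itemize}

\begin{theorem}\label{converse}
A rational pattern satisfying {\rm (T)} has weak local rules if and only if $0$ is isolated in $\cZ$, and this holds if and only if $0$ is isolated in $\cV$.
\end{theorem}
\begin{proof}
Suppose that $0$ is not isolated in $\cV$. By Theorem \ref{main} and the inclusion $\cZ\subset\cV$, it is enough to show that there are no weak local rules. By Lemmas \ref{flips} and \ref{graphs}(a) it suffices to find, for all $r'$ and $\delta$, an unbounded $\delta$-slow function whose graph misses $\Sigma_{r'}^{per}$. If the periodic $\ell_i$ have a common zero $w\ne0$ in $F$, we can take $y+t|x|w$ with $y$ non-singular. So assume that they span $F^*$. From now on all walls are periodic, and we take the points $z_H$ in $\Q\Gamma$.

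For $A\in\cV$ choose $\ell_i^A\in U_i$ of norm one vanishing on $E_A$. The only elements of $U_i$ that vanish on $E$ are the multiples of $\ell_i$, so we can arrange that $\ell_i^A\to\ell_i$ as $A\to0$. Put $a_H^A(z)=\ell_i^A(z-z_H)$.

We claim that concurrences persist. Let $H_0,\dots,H_m$ be distinct walls through a point, and let $\sum c_ja_{H_j}=0$ be a minimal linear relation. Then for small $A\in\cV$ there is a relation $\sum c_j^Aa_{H_j}^A=0$ with $c_j^A\to c_j$. To see this, number the types of these walls $0,\dots,m$ and extend $\ell_1,\dots,\ell_m$ to a basis $\ell_1,\dots,\ell_k$ of periodic functionals. As $U_0$ is the smallest rational subspace containing $\ell_0$, we have $U_0\subset U_1\oplus\dots\oplus U_m$. For small $A$, the functionals $\ell_1^A,\dots,\ell_k^A$ are a basis of the annihilator of $E_A$. So $\ell_0^A$ is a combination of them, and by (T) only the first $m$ occur. This gives $\sum c_j^A\ell_j^A=0$ with $c^A_j\to c_j$. For the constant terms, write $u\in U_0$ as $-u_1-\dots-u_m$ with $u_j\in U_j$, and consider the functional
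\[ u\mapsto u(z_{H_0})+u_1(z_{H_1})+\dots+u_m(z_{H_m}). \]
It is rational and vanishes at $c_0\ell_0$, so it vanishes on $U_0$. Evaluating it at $c_0^A\ell_0^A$ proves the claim.

Now let $\eps>0$. If $A\in\cV$ is small enough, then for every $z$ at which no $a_H^A$ vanishes there is $y\in F$ with
\begin{equation}\label{realize}
|y-z^\perp|<\eps,\qquad a_H(y)\,a_H^A(z)>0\quad\mbox{for all $H$ that are $(r'+2)$-near $z$.}
\end{equation}
Suppose not. Take counterexamples with $A\to0$ and, after translating by $\Gamma$, with $z\to z_*$. We may assume that the set of nearby walls and the signs $s_H$ of the $a_H^A(z)$ are constant along the sequence. The walls not containing $z_*$ have the required sign near $z_*$. So the inequalities $s_Ha_H>0$ for the walls through $z_*$ have no common solution. By Gordan's theorem there is a minimal relation $\sum b_Hs_Ha_H=0$ with all $b_H>0$. By the claim, the $s_Ha_H^A$ also satisfy a relation with positive coefficients. This is impossible, as they are all positive at $z$.

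Fix a small $A\ne0$ in $\cV$. Each $a_H^A$ is constant on the translates of $E_A$, and we choose a translate on which none of them is zero. For the point of this plane over $p\in\Z^n$ choose $y_p$ as in (\ref{realize}). The interpolating function is unbounded. It is $\delta$-slow if $\eps$ and $A$ are small, and by convexity its graph misses $\Sigma_{r'}^{per}$.
\end{proof}

\begin{cor}\label{fg}
A rational pattern with finitely generated integer cohomology has weak local rules if and only if $0$ is isolated in $\cZ$.
\end{cor}
\begin{proof}
A {\em cut-point} is the intersection of $k$ cut-planes with independent normals. If the cohomology is finitely generated, the cut-points fall into finitely many $\Gamma$-orbits (\cite{FHK}, see also \cite{GHK}). So for $k$ independent $\ell_i$ the map $\Gamma\to\prod\Gamma/\Gamma_i$ has finite cokernel. Then $V\to\prod V/V_i$ is onto, which is (T).
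\end{proof}

\noindent
{\bf Remark:} Condition (T) also holds whenever $n=k=2$. For periodic $i,j$ with independent normals, $V_i\cap V_j$ is a rational subspace of $E$, hence zero, and $U_i,U_j$ have dimension two. So for slopes in irrational position, Theorem \ref{converse} contains the characterization in \cite{BF2}.

\section{Examples}\label{examples}

\subsection{Canonical patterns}
Vectors $v_1,\dots,v_N\in\R^2$ define the slope $E=\{(v_j\cdot x)_j:x\in\R^2\}$. The density assumption on $\Z^N$ means that they are independent over $\Q$. Put $p_{jl}=\det(v_j,v_l)$. The types of walls correspond to the triples $\{j,l,m\}$, and a subperiod is a rational linear relation between $p_{jl}$, $p_{lm}$ and $p_{jm}$.

For $v_1=(1,0)$, $v_2=(0,1)$, $v_3=(1,a)$, $v_4=(2/a,1)$ and $a=\sqrt2$ we get the Ammann-Beenker tiling. Its subperiods say that $p_{12}=p_{14}=-p_{23}=-p_{34}$. They hold for all $a$, and there are no weak local rules, as found by Burkov.

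Now keep $v_1,v_2,v_3$ and take $v_4=(b,1)$ and $v_5=(c,c+1)$. This normal form expresses three subperiods. We impose three more:
\[ p_{34}=-p_{13},\qquad p_{35}=-2p_{23},\qquad p_{45}=p_{34}. \]
They amount to $b=1+1/a$, $c=1/(1-a)$ and $a^3=2$. The five vectors are then independent over $\Q$, and Corollary \ref{subperiods} gives weak local rules. Here (T) fails, because $3\cdot2>5$, so the cohomology is not finitely generated.

\subsection{Local rules for an arithmetic reason}
We show that (T) cannot be dropped from Theorem \ref{converse}. Let $\tau=\sqrt[3]2$, $\theta=\sqrt[3]3$ and $\kappa=\theta\tau$. Let $S\subset\R$ be the rational vector space with basis $1,\theta,\theta^2,\tau,\tau^2,\kappa,\kappa^2$. Let $S_0$ consist of this basis together with
\[ \frac{\tau}{1+\tau}=\frac{2+\tau-\tau^2}3\qquad\mbox{and}\qquad\frac{\kappa}{1+\kappa}=\frac{6+\kappa-\kappa^2}7. \]
Put $V=\Hom_\Q(S,\R^2)$, let $\Gamma$ be the lattice of maps taking $S_0$ into $\Z^2$, and let $E$ consist of the maps $\sigma\mapsto\sigma x$, $x\in\R^2$. Let $F$ be the orthogonal complement of $E$ for a rational inner product. Write $z(\sigma)=(u^1_\sigma(z),u^2_\sigma(z))$ and $u^3_\sigma=u^1_\sigma+u^2_\sigma$. We take as walls the hyperplanes
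\[ (u^j_\sigma-m)/\sigma=(u^j_{\sigma'}-m')/\sigma',\qquad j=1,2,3,\quad\sigma\ne\sigma'\in S_0,\quad m,m'\in\Z, \]
with cores $\{u^j_\sigma=m,\ u^j_{\sigma'}=m'\}$, together with the $\Gamma$-translates of
\[ u^1_{\sigma'}+u^2_{\sigma\sigma'}=\sigma'(u^1_1+u^2_\sigma),\qquad(\sigma,\sigma')=(\theta,\theta),\ (\theta,\theta^2),\ (\tau,\tau),\ (\theta,\tau),\ (\kappa,\kappa). \]
In each case $U_i$ is spanned by the two rational functionals that appear. By Subsection \ref{patterns}, these walls come from a marked window. The pattern is rational, with $n=2$ and $N=14$.

\begin{prop}
This pattern has weak local rules, but $0$ is not isolated in $\cZ$.
\end{prop}
\begin{proof}
A plane close to $E$ belongs to $\cV$ if and only if, for each type of wall, the two rational functionals are proportional on it. The first group of walls shows that the plane consists of the maps $\sigma\mapsto\varphi(\sigma)x$, where $\varphi:S\to\R$ is $\Q$-linear and $\varphi(1)=1$. The second group says that $\varphi(\sigma\sigma')=\varphi(\sigma)\varphi(\sigma')$ for the five pairs listed. Hence $\varphi(\theta)=\theta$, and $\varphi$ substitutes a real number $t$ for $\tau$ in the basis of $S$. So near $0$, $\cV$ is a curve of planes $E(t)$. Its tangent vector at $t=\tau$ lies in $\cL$, as one sees by differentiating the equations $\omega_i\wedge\eta=0$ in the proof of Theorem \ref{tangent}.

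The space $\cN$ is spanned by rational forms. The value of such a form on the natural basis of $E(t)$ is a polynomial in $t$ of degree at most $4$, with coefficients in $\Q(\theta)$. By Theorem \ref{tangent} it has a double zero at $\tau$. Since $\tau$ has degree $3$ over $\Q(\theta)$, the polynomial is zero. So $\cZ$ contains the curve.

The walls of the first group with $j=1,2,3$ have three different lines $P_i$, and the normals for any two values of $j$ span $F^*$. So Theorem \ref{planar} applies. For large $R$, an $R$-admissible set is therefore close to the graph of a function with small Lipschitz constant, which misses $\Sigma_r$ for large $r$. After a translation by $\Gamma$, this graph lies within a distance $C$, independent of $R$, of some $E(t)$ with $t$ close to $\tau$. We must show that $t=\tau$.

Suppose not. The numbers $t$ and $\theta t$ cannot both be algebraic of degree at most $2$, since their ratio is cubic. Say that $t$ is not; the other case is the same with $\kappa$ in place of $\tau$. Let $\sigma_1=1$, $\sigma_2=\tau$, $\sigma_3=\tau/(1+\tau)$ and $s_a=\varphi(\sigma_a)$. Then $s_1,s_2,s_3$ are positive and independent over $\Q$, and
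\[ \frac1{\sigma_1}+\frac1{\sigma_2}-\frac1{\sigma_3}=0,\qquad\delta:=\frac1{s_1}+\frac1{s_2}-\frac1{s_3}\ne0, \]
since $\delta=0$ would give $t^3=2$.

Fix $a\ne b$ and let $\alpha=s_b/s_a$. The map $z\mapsto z(\sigma_a)$ is a bi-Lipschitz homeomorphism of the graph onto $\R^2$. On the connected subset $\{u^j_{\sigma_a}=m\}$ of the graph, $u^j_{\sigma_b}$ takes no integer value, because the graph misses the cores. Let $f_j(m)$ be its integer part. Then $f_j(m)-\alpha m$ is bounded, and
\[ f_3(m+m')-f_1(m)-f_2(m')\in\{0,1\}. \]
So for each integer $d\ne0$ the increments $f_1(m+d)-f_1(m)$ and $f_2(m'+d)-f_2(m')$ differ by at most $1$. The second has the irrational mean $d\alpha$, so it takes values on both sides of $d\alpha$. Hence the first always differs from $d\alpha$ by less than $1$. It follows that $c-1\le f_1(m)-\alpha m\le c$ for some $c$ and all $m$. Put $c_{ab}=c/s_b$, which is bounded independently of $R$. We conclude that, on the subset $\{u^1_{\sigma_a}=m\}$ of the graph, the function and the number
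\begin{equation}\label{signs}
\frac{u^1_{\sigma_a}-m}{\sigma_a}-\frac{u^1_{\sigma_b}-m'}{\sigma_b}\qquad\mbox{and}\qquad\frac{m'}{s_b}-\frac m{s_a}-c_{ab}
\end{equation}
have the same sign, provided the number is not zero.

For $e\in\{0,1\}$ and $m_1,m_2,m_3\in\Z$ we use (\ref{signs}) with $(a,b,m,m')$ equal to
\[ (1,2,m_1,m_2+e),\qquad(2,3,m_2,m_3-e),\qquad(3,1,m_3,m_1+e). \]
The three functions add up to $0$. The three numbers add up to
\[ e\delta-c_{12}-c_{23}-c_{31}, \]
and this is non-zero for one of the two values of $e$. By Kronecker's theorem we can choose the $m_a$ so that each number is close to a third of this sum, and so all three have the same sign. The $m_a/s_a$ are then at bounded distance from each other. Hence a point of the graph with $u^1_{\sigma_1}=m_1$ is joined to each of the three subsets $\{u^1_{\sigma_a}=m_a\}$ by a path in the graph which stays at bounded distance from all three cores. For large $r$ these paths do not meet the three walls. So the three functions have the same strict sign at one point, which is absurd.
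\end{proof}

\end{document}
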